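\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newenvironment{Proof}[1][Proof]{\par\medskip\noindent{\em #1.} }{\null\hfill$\square$\par\medbreak}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\real}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}

\title{A sharp condition for the invariance of Poisson measures under random transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an intensity preserving random transformation maps a Poisson measure to a Poisson measure provided that, whenever finitely many points are added to a configuration, one of them keeps the image it had before. This coincidence condition is strictly weaker than Privault's cyclic condition, which may fail at every configuration while ours holds. For transformations of marks driven by a thinning of the process we obtain a necessary and sufficient condition, which shows that the coincidence condition is sharp. For transformations that change the intensity we prove a Girsanov theorem under the L\'epingle--M\'emin criterion. The proofs use no filtration, and rest on an exact formula for iterated finite differences.
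\end{abstract}

\section{Introduction}

A measurable map $\tau:X\to Y$ that sends a measure $\sigma$ to a measure $\mu$ also sends the Poisson measure $\pi_\sigma$ to $\pi_\mu$. When $X$ has a time coordinate, martingale arguments extend this fact to predictable random maps, cf. e.g. \cite{bichteler}. It fails for arbitrary random maps. For instance, rotating a Poisson sample on the circle so as to bring one of its points to the origin preserves Lebesgue measure for each configuration, but the result is not Poisson. On the Wiener space, \"Ust\"unel and Zakai \cite{uz} showed that adaptedness can be replaced by a quasi-nilpotence condition.

The Poisson counterpart is Theorem~3.3 of Privault \cite{prinv}. It states that if $\tau(\omega,\cdot)$ sends $\sigma$ to $\mu$ for every configuration $\omega$, and if the finite difference gradient $D$ satisfies the cyclic condition
\begin{equation}\label{cyc}
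D_{x_1}\tau(\omega,x_2)\,D_{x_2}\tau(\omega,x_3)\cdots D_{x_k}\tau(\omega,x_1)=0,\qquad k\geq 1,
\end{equation}
then moving each point $x$ of $\omega$ to $\tau(\omega,x)$ sends $\pi_\sigma$ to $\pi_\mu$. Later work simplified the underlying moment identities and extended them to processes with Papangelou intensities \cite{df,bp}, and applied them to Girsanov identities \cite{prigir}, stopping sets \cite{prilap} and mixing \cite{primix}. All of these papers use hypotheses of cyclic type. The hypothesis of \cite{bp,primix} involves higher order differences and includes \eqref{cyc} as a special case.

In this paper we replace \eqref{cyc} by the {\em coincidence condition}
\begin{equation}\label{intro}
\tau(\omega+\epsilon_{x_1}+\cdots+\epsilon_{x_n},x_i)=\tau(\omega,x_i)\quad\mbox{for at least one } i\in\{1,\ldots,n\},
\end{equation}
required for all $n\geq1$ and almost all $(\omega,x_1,\ldots,x_n)$, where $\epsilon_x$ is the Dirac measure at $x$. Our results are the following.
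\begin{enumerate}
\item Invariance holds under \eqref{intro}, with no assumption of integrability, continuity or invertibility, and also for random Markov kernels (Theorem~\ref{inv}). Condition \eqref{cyc} implies \eqref{intro}. The converse is false: Section~\ref{exs} gives one example in which \eqref{cyc} fails for every $k\geq3$, and another in which it fails at every configuration.
\item For transformations of marks driven by a thinning of the process, invariance is {\em equivalent} to a coincidence condition (Theorem~\ref{iff}). As a consequence, every pattern of equalities $\tau(\omega,x)=\tau(\omega',x)$ that violates \eqref{intro} gives rise to an intensity preserving transformation under which the Poisson measure is not invariant.
\item When the intensity is not preserved, the Girsanov theorem holds under \eqref{intro} with the usual exponential density, and the criterion of L\'epingle and M\'emin \cite{lm} applies exactly as in the predictable case (Theorem~\ref{gir}).
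\end{enumerate}

It is known from \cite{prinv,prigir,bp} that invariance comes down to the vanishing of iterated differences of the form $D_{x_1}\cdots D_{x_n}\prod_i u(\omega,x_i)$, for which \eqref{cyc} serves as a sufficient condition. We compute the first of these differences that does not vanish, and find that it is a product, cf. \eqref{key} below. This identifies \eqref{intro} as the exact condition for their vanishing.

The combinatorics behind this formula has been developed in other fields. On a finite cube, \eqref{cyc} is the hypothesis of the fixed point theorem of Shih and Dong \cite{sd}. Condition \eqref{intro} corresponds to the unique sink orientations of Szab\'o and Welzl \cite{sw}, and to the pairwise exclusivity of process functions, whose equivalence with the vanishing of alternating sums is shown in \cite{dourdent}. Our Lemma~\ref{cube} is an algebraic form of the description of minimal obstructions due to Richard \cite{richard} and to Bosshard and G\"artner \cite{bg}. To our knowledge these ideas have not been applied to Poisson measures before.

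Section~\ref{sp} sets up the notation and compares the two conditions. The main results are in Section~\ref{mr}, followed by examples in Section~\ref{exs}. Section~\ref{ml} proves the moment and exponential identities on which they rely, and Section~\ref{se} proves the Girsanov theorem. The combinatorial lemma is proved in the appendix, Section~\ref{app}.

\section{Poisson measures and finite difference operators}\label{sp}

All state spaces are standard Borel and all maps are measurable. Let $\sigma$ be a $\sigma$-finite measure on $X$, possibly with atoms, and fix sets $X_r\uparrow X$ with $\sigma(X_r)<\infty$. A subset of $X$ is called bounded if it lies in some $X_r$. Let $\Omega^X$ be the space of countable sums of Dirac measures that are finite on bounded sets. Products over $x\in\omega$ are taken with multiplicity, and $\omega(f)=\int f\,d\omega$.

The Poisson measure $\pi_\sigma$, with expectation $E_\sigma$, is characterized by
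\begin{equation}\label{lap}
E_\sigma\big[e^{-\omega(f)}\big]=\exp\Big(\int_X(e^{-f}-1)\,d\sigma\Big)
\end{equation}
for all $f\geq0$ that vanish outside a set of finite measure. The formula also holds for bounded $f$ of either sign with such a support. We refer to \cite{lp} for this and for the restriction and marking theorems.

Let $[n]=\{1,\ldots,n\}$. Given $\bx=(x_1,\ldots,x_n)\in X^n$, we write
$$
\omega^S=\omega+\sum_{i\in S}\epsilon_{x_i},\qquad S\subset[n].
$$
With $\omega^{(n)}$ denoting the $n$th factorial measure of $\omega$, the Mecke formula \cite[Theorem~4.4]{lp} states that
\begin{equation}\label{mecke}
E_\sigma\Big[\int_{X^n}F(\omega,\bx)\,\omega^{(n)}(d\bx)\Big]
=E_\sigma\Big[\int_{X^n}F(\omega^{[n]},\bx)\,\sigma^n(d\bx)\Big],\qquad F\geq0 .
\end{equation}
In particular, a property that holds for $\pi_\sigma$-almost every $\omega$ also holds for $\omega^S$, for almost every $(\omega,\bx)$. Here and below, ``almost every $(\omega,\bx)$'' refers to $\pi_\sigma\otimes\sigma^n$. The finite difference gradient is $D_xF(\omega)=F(\omega+\epsilon_x)-F(\omega)$, so that
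\begin{equation}\label{iter}
D_{x_1}\cdots D_{x_n}F(\omega)=\sum_{S\subset[n]}(-1)^{n-|S|}F(\omega^S).
\end{equation}

By a process we mean a map $\theta:\Omega^X\times X\to Z$, for some space $Z$.

\begin{definition}\label{def}
A process $\theta$ satisfies $(C_n)$ if for almost every $(\omega,\bx)\in\Omega^X\times X^n$ there is $i\in[n]$ such that
$$
\theta(\omega^{[n]},x_i)=\theta(\omega,x_i).
$$
It satisfies the coincidence condition $(C)$ if it satisfies $(C_n)$ for all $n\geq1$.
\end{definition}

If $\theta$ satisfies $(C_n)$, then so does $g(x,\theta(\omega,x))$ for any deterministic map $g$. We use this fact repeatedly. The next lemma is our main tool.

\begin{lemma}\label{lkey}
Let $\theta$ satisfy $(C_k)$ for all $k<n$, and let $u_i(\omega,x)=g_i(x,\theta(\omega,x))$, $i\in[n]$, be real-valued. Then for almost every $(\omega,\bx)$,
\begin{equation}\label{key}
D_{x_1}\cdots D_{x_n}\prod_{i=1}^nu_i(\omega,x_i)=\prod_{i=1}^n\big(u_i(\omega^{[n]},x_i)-u_i(\omega,x_i)\big).
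\end{equation}
\end{lemma}
\begin{Proof}
Put $f_i(S)=\theta(\omega^S,x_i)$. If $S\subsetneq T$ and $(S,T)\neq(\emptyset,[n])$, then $|T\setminus S|<n$. We may therefore apply $(C_{|T\setminus S|})$ to the configuration $\omega^S$ and the points $(x_i)_{i\in T\setminus S}$. It shows that, almost everywhere, $f_i(S)=f_i(T)$ for some $i\in T\setminus S$. This is the hypothesis of Lemma~\ref{cube}, and \eqref{key} is part (a) of that lemma with $h_i=g_i(x_i,\cdot)$.
\end{Proof}

We say that $\theta$ satisfies the cyclic condition if for all $k\geq1$ and almost every $(\omega,x_1,\ldots,x_k)$ there is $i\in[k]$ with $\theta(\omega+\epsilon_{x_i},x_{i+1})=\theta(\omega,x_{i+1})$, where $x_{k+1}=x_1$. This is the meaning given to \eqref{cyc} in \cite{prinv}, except that we allow a null set.

\begin{lemma}\label{lcyc}
The cyclic condition implies $(C)$.
\end{lemma}
\begin{Proof}
Assume that $(C_k)$ holds for all $k<n$, and define $f_i$ as above, so that the hypothesis of Lemma~\ref{cube} holds almost everywhere. Draw an arrow from $j$ to $i$ when $f_i(\{j\})\neq f_i(\emptyset)$. By the cyclic condition, almost everywhere this graph on $[n]$ has no loop and no directed cycle. Hence some vertex $j$ has no outgoing arrow, and Lemma~\ref{cube}(b) gives $(C_n)$.
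\end{Proof}

In \cite[Lemma~7.2]{prinv} the left side of \eqref{key} is expanded by the Leibniz rule and the terms are treated one at a time. However, the cyclic condition does not force each term to vanish. On $\{0,1\}^3$, the functions $f_1=s_2s_3$, $f_2=s_1(1-s_3)$, $f_3=1$ have no cycle at any vertex, and yet $(D_2D_3f_1)(D_1f_2)f_3=1$ at the origin. Lemmas~\ref{lkey} and \ref{lcyc} account for the cancellations between terms, and we do not use the results of \cite{prinv} in our proofs.

\section{Main results}\label{mr}

For a bounded real-valued process $u$ with bounded support, i.e. vanishing outside $\Omega^X\times X_r$ for some $r$, let
$$
\cE(u)=\exp\Big(-\int_Xu(\omega,x)\,\sigma(dx)\Big)\prod_{x\in\omega}\big(1+u(\omega,x)\big).
$$
The results of this section are derived from the following proposition, which is proved in Section~\ref{ml}.

\begin{prop}\label{expo}
{\rm (i)} If $u$ is bounded, has bounded support and satisfies $(C)$, then $E_\sigma[\cE(u)]=1$.

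{\rm (ii)} Conversely, let $v$ be a process with $|v|\leq1$. Assume that $E_\sigma[\cE(u)]=1$ whenever
$$
1+u(\omega,x)=e^{-g(x)}\big(1+b(x)v(\omega,x)\big),
$$
where $g\geq0$ and $b$ are bounded functions with bounded support and $|b|\leq1/2$. Then $v$ satisfies $(C)$.
\end{prop}

Let $\mu$ be a $\sigma$-finite measure on $Y$. For a process $\tau$ with values in $Y$, put $\tau_*\omega=\sum_{x\in\omega}\epsilon_{\tau(\omega,x)}$. By Lemma~\ref{lcyc}, the next theorem contains \cite[Theorem~3.3]{prinv}.

\begin{theorem}\label{inv}
Let $\tau:\Omega^X\times X\to Y$ satisfy $(C)$, and assume that $\tau(\omega,\cdot)$ sends $\sigma$ to $\mu$ for almost every $\omega$. Then
$$
\tau_*\pi_\sigma=\pi_\mu .
$$
More generally, let $K$ be a process with values in the probability measures on $Y$ that satisfies $(C)$, with $\int_XK(\omega,x,\cdot)\,\sigma(dx)=\mu$ almost surely. If the points $x$ of $\omega$ are moved to conditionally independent positions with laws $K(\omega,x,\cdot)$, the resulting configuration has law $\pi_\mu$.
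\end{theorem}
\begin{Proof}
The first statement is the case $K=\epsilon_\tau$ of the second. Let $f\geq0$ vanish outside a set of finite $\mu$-measure, and put
$$
w(\omega,x)=\int_Y(1-e^{-f(y)})\,K(\omega,x,dy),\qquad c=\int_Y(1-e^{-f})\,d\mu .
$$
Then $0\leq w\leq1$, $w$ satisfies $(C)$, and $\int_Xw\,d\sigma=c$ almost surely. Proposition~\ref{expo}(i) with $u=-w\ind_{X_r}$ gives
$$
E_\sigma\Big[\exp\Big(\int_{X_r}w\,d\sigma\Big)\prod_{x\in\omega,\ x\in X_r}\big(1-w(\omega,x)\big)\Big]=1 .
$$
The integrand is bounded by $e^c$, so letting $r\to\infty$ yields $E_\sigma[\prod_{x\in\omega}(1-w(\omega,x))]=e^{-c}$. The left side is the Laplace functional of the new configuration at $f$, and we conclude by \eqref{lap}.
\end{Proof}

The proof truncates the variable $x$ and never the configuration, which is why no continuity in $\omega$ is needed. In finite volume the conclusion can be strengthened.

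\begin{corollary}\label{iso}
In Theorem~\ref{inv}, assume in addition that $\sigma$ is finite, that every $\tau(\omega,\cdot)$ is injective, and that $(C)$ holds with no exceptional set. Then $\tau_*$ is injective on finite configurations, hence it is an isomorphism of $\pi_\sigma$ onto $\pi_\mu$ modulo null sets.
\end{corollary}
\begin{Proof}
Two distinct finite configurations can be written as $\omega^S$ and $\omega^T$, where $\omega$ is their minimum and $T=[n]\setminus S$. By Lemma~\ref{cube}(c) there is $i\in[n]$ such that $\tau(\omega^S,x_i)=\tau(\omega^T,x_i)=:y$. By injectivity,
$$
\tau_*\omega^S(\{y\})=\omega^S(\{x_i\})\neq\omega^T(\{x_i\})=\tau_*\omega^T(\{y\}).
$$
Finally, an injective Borel map has a Borel image and a Borel inverse.
\end{Proof}

Next we turn to necessity. Let $\nu$ be a finite measure on a space $M$ of marks, and let $B\subset M$ with $\nu(B)=1$. If $\bar\omega$ is Poisson on $X\times M$ with intensity $\bar\sigma=\sigma\otimes\nu$, then the positions $\omega=\bar\omega(\,\cdot\times B)$ of the points with marks in $B$ have law $\pi_\sigma$. We consider all transformations of marks driven by this thinning, namely
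\begin{equation}\label{marks}
\tau\big(\bar\omega,(x,m)\big)=\big(x,\kappa(\omega,x,m)\big),
\end{equation}
where $\kappa(\omega,x,\cdot):M\to M$ preserves $\nu$ for all $(\omega,x)$. Every such $\tau(\bar\omega,\cdot)$ preserves $\bar\sigma$.

\begin{theorem}\label{iff}
Let $\theta(\omega,x)$ be the image of the probability measure $\nu|_B$ by $\kappa(\omega,x,\cdot)$. The transformation \eqref{marks} leaves $\pi_{\bar\sigma}$ invariant if and only if $\theta$ satisfies $(C)$.
\end{theorem}
\begin{Proof}
Let $f$ be a bounded function on $X\times M$ that vanishes outside some $X_r\times M$, and put
$$
u(\omega,x)=\int_B\big(e^{-f(x,\kappa(\omega,x,m))}-1\big)\,\nu(dm)=\int_M\big(e^{-f(x,m)}-1\big)\,\theta(\omega,x,dm).
$$
Given $\omega$, the marks of its points are independent with law $\nu|_B$, and the restriction of $\bar\omega$ to $X\times B^c$ is an independent Poisson process. Since $\kappa(\omega,x,\cdot)$ preserves $\nu$, we get
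\begin{align*}
E_{\bar\sigma}\big[e^{-\tau_*\bar\omega(f)}\,\big|\,\omega\big]
&=\exp\Big(\int_X\int_{B^c}\big(e^{-f(x,\kappa(\omega,x,m))}-1\big)\,\nu(dm)\,\sigma(dx)\Big)\prod_{x\in\omega}\big(1+u(\omega,x)\big)\\
&=\exp\Big(\int_{X\times M}(e^{-f}-1)\,d\bar\sigma\Big)\,\cE(u).
\end{align*}
Thus invariance is equivalent to $E_\sigma[\cE(u)]=1$ for all such $f$. If $\theta$ satisfies $(C)$, this holds by Proposition~\ref{expo}(i).

Conversely, assume invariance. Given $h:M\to[-1,1]$, let $v_h(\omega,x)=\int h(m)\,\theta(\omega,x,dm)$. For $g,b$ as in Proposition~\ref{expo}(ii), the choice $e^{-f(x,m)}=e^{-g(x)}(1+b(x)h(m))$ gives $1+u=e^{-g}(1+bv_h)$. Hence $v_h$ satisfies $(C)$.

Choose a sequence of indicator functions $h_1,h_2,\ldots$ that separates the probability measures on $M$. Let $\mathcal H$ be the countable set of finite sums $\sum q_kh_k$ with rational $q_k$ and $\sum|q_k|\leq1$. Suppose that $\theta(\omega^{[n]},x_i)\neq\theta(\omega,x_i)$ for all $i\in[n]$. For $N$ large enough, the $n$ differences of these measures define nonzero linear forms in $(q_1,\ldots,q_N)$, and their kernels cannot cover the rational points of a ball. Hence some $h\in\mathcal H$ satisfies $v_h(\omega^{[n]},x_i)\neq v_h(\omega,x_i)$ for all $i\in[n]$. The set where $(C_n)$ fails for $\theta$ is therefore contained in a countable union of null sets.
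\end{Proof}

Two special cases explain in what sense $(C)$ is sharp.

\medskip\noindent{\em Exchanges.} Let $M=\{0,1\}$ with counting measure, $B=\{0\}$, and $\kappa=m+\ind_{A(\omega)}(x)$ mod $2$, for an arbitrary random set $A(\omega)$. Let $\omega'$ be an independent copy of $\omega$. The theorem states that exchanging the points of $\omega$ and $\omega'$ inside $A(\omega)$ produces two independent Poisson processes of intensity $\sigma$ if and only if $\ind_A$ satisfies $(C)$. For Bernoulli percolation and sets built by decision trees, the invariance of such exchanges appears in \cite{gz}.

\medskip\noindent{\em Rotations.} Let $M=\real/2\mathbb Z$ with Lebesgue measure, $B=[0,1)$, and $\kappa=m+\alpha(\omega,x)$, for an arbitrary process $\alpha$ with values in $M$. Then $\theta$ is the uniform law on the arc $[\alpha,\alpha+1)$, which determines $\alpha$. Hence the rotation leaves $\pi_{\bar\sigma}$ invariant if and only if $\alpha$ satisfies $(C)$. Every standard Borel space embeds in the circle, so any process can serve as the angle $\alpha$. In other words, any pattern of equalities $\alpha(\omega,x)=\alpha(\omega',x)$ that violates $(C)$ is the pattern of an intensity preserving transformation of the marked space which destroys the Poisson law.

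\medskip
In both cases $\tau$ satisfies $(C_n)$ on $X\times M$ for all $n\leq N$ exactly when $\theta$ does on $X$, since only the added points with marks in $B$ affect $\omega$. Theorem~\ref{inv} is therefore an equivalence for these transformations. We do not claim that $(C)$ is necessary for every individual $\tau$. Rotating a Poisson sample on the circle by an angle that depends on its cardinality preserves the law, and in general violates $(C)$.

Our last result removes the assumption that the intensity is preserved. Given a process $\phi\geq0$, let
$$
G_r(\omega)=\{x\in X_r:\phi(\omega,x)\leq r\},\qquad L_r=\cE\big((\phi-1)\ind_{G_r}\big).
$$

\begin{theorem}\label{gir}
Let $\phi:\Omega^X\times X\to[0,\infty)$ satisfy $(C)$, with $\int_X(\sqrt\phi-1)^2\,d\sigma<\infty$ almost surely.

{\rm (i)} $L_r$ converges in probability to a random variable $L$ with $E_\sigma[L]\leq1$. On the event $\int_X|\phi-1|\,d\sigma<\infty$ we have, almost surely, $L=e^{-\int_X(\phi-1)d\sigma}\prod_{x\in\omega}\phi(\omega,x)$.

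{\rm (ii)} We have $E_\sigma[L]=1$ provided that
\begin{equation}\label{nov}
E_\sigma\Big[\exp\Big(\int_X(\phi\log\phi-\phi+1)\,d\sigma\Big)\Big]<\infty .
\end{equation}

{\rm (iii)} Assume that the pair $(\tau,\phi)$ satisfies $(C)$, and that $\tau(\omega,\cdot)$ sends $\phi(\omega,x)\,\sigma(dx)$ to $\mu$ almost surely. Then $\tau_*$ sends $L\,\pi_\sigma$ to $\pi_\mu$ if and only if $E_\sigma[L]=1$.
\end{theorem}

The closest earlier result is \cite[Proposition~2.1]{prigir}, where $E_\sigma[L]=1$ is obtained under the cyclic condition and the integrability of $e^{\int|\phi-1|d\sigma}\prod_{x\in\omega}(1+|\phi-1|)$. That variable dominates every $L_r$, so this criterion also follows from (i) and Proposition~\ref{expo}(i). The Girsanov theorem of \cite[Corollary~2.2]{prigir} assumes further that $\tau(\omega,\cdot)$ is invertible and that the cyclic condition holds on neighborhoods. Theorem~\ref{gir} needs neither assumption, and it allows $\phi-1$ to be nonintegrable.

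\section{Examples}\label{exs}

By Lemma~\ref{lcyc}, the predictable and convex hull transformations of \cite{prinv} satisfy $(C)$. Examples 1 and 2 below satisfy $(C)$ but not the cyclic condition, and Example~3 violates $(C)$.

\medskip\noindent{\em 1. Stopping sets.} Let $A(\omega)\subset X$ be a random set with measurable graph such that $A(\omega+\epsilon_x)=A(\omega)$ whenever $x\notin A(\omega)$ or $x\notin A(\omega+\epsilon_x)$. This holds for all stopping sets in the sense of \cite{lpy}. Let $\theta(\omega,x)$ be a fixed symbol $*$ if $x\in A(\omega)$, and the restriction $\omega|_{A(\omega)}$ otherwise.

Then $\theta$ satisfies $(C)$ with no exceptional set. Indeed, this is clear if some $x_i$ belongs to both $A(\omega)$ and $A(\omega^{[n]})$. If none does, let $S=\{i:x_i\notin A(\omega)\}$. Adding the points indexed by $S$ to $\omega$ one at a time gives $A(\omega^S)=A(\omega)$. Removing the other points from $\omega^{[n]}$ one at a time gives $A(\omega^S)=A(\omega^{[n]})$. Hence $A(\omega)=A(\omega^{[n]})$, this set contains no $x_i$, and $\theta(\omega^{[n]},x_i)=\theta(\omega,x_i)$ for all $i$.

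Theorem~\ref{inv} thus applies to every intensity preserving transformation that fixes the points of $A(\omega)$ and moves the other points according to $\omega|_{A(\omega)}$, in agreement with the strong Markov property \cite{lpy}. Theorem~\ref{gir} gives $E_\sigma[z^{\omega(A)}e^{(1-z)\sigma(A)}]=1$ for $z>0$ as soon as $\exp((z\log z-z+1)\sigma(A))$ is integrable.

Stopping sets need not come from a sequential exploration, cf. \cite[Appendix~B]{lpy}, and they need not satisfy the cyclic condition. Take $X=\real/\mathbb Z$ with Lebesgue measure. If $\omega$ has a point $z$ such that all its points lie in $[z,z+1/2)$, then $z$ is unique, and we let $A(\omega)$ be the complement of the open arc $(z,z+1/2)$. Otherwise we let $A(\omega)=X$. Adding or removing a point in this open arc does not change $z$, so $A$ has the above property. Define
$$
\tau(\omega,x)=\begin{cases}x,&x\in A(\omega),\\ 2z+1/2-x,&x\notin A(\omega),\end{cases}
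$$
which reflects the open arc. By Theorem~\ref{inv}, $\tau_*$ preserves $\pi_\sigma$. At the empty configuration, which has probability $e^{-1}$, adding $x$ changes the image of every $y\in(x,x+1/2)$ other than $x+1/4$. Hence, for each $k\geq3$, Condition \eqref{cyc} fails for almost all $(x_1,\ldots,x_k)$ close to the vertices of a regular $k$-gon.

\medskip\noindent{\em 2. Cube tilings.} In his counterexample to Keller's conjecture, Mackey \cite{mackey} constructed $256$ vectors in $\{0,1,2,3\}^8$, any two of which differ by exactly $2$ in some coordinate and differ in at least two coordinates. Write these vectors as $2p+f$ with $p,f\in\{0,1\}^8$. By the first property each $p$ occurs exactly once, so $f=f(p)$. With $e_1,\ldots,e_8$ the unit vectors and addition mod $2$, the two properties give:
\begin{enumerate}
\item[(a)] if $p\neq q$, there is $i$ such that $p_i\neq q_i$ and $f_i(p)=f_i(q)$;
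\item[(b)] for all $p$ and $i$, there is $j\neq i$ such that $f_j(p+e_i)\neq f_j(p)$.
\end{enumerate}
Let $X=[8]\times\real$, with Lebesgue measure on each line. Let $p_i(\omega)$ be the parity of $\omega(\{i\}\times[0,1])$, and let
$$
\tau\big(\omega,(i,t)\big)=\big(i,\,t+f_i(p(\omega))\big).
$$
Add finitely many points to $\omega$. If $p(\omega)$ does not change, neither does $\tau$. If it changes, (a) provides a line that has received a point and whose translation is unchanged. Hence $(C)$ holds, and $\tau_*\pi_\sigma=\pi_\sigma$.

On the other hand, by (b), a point added in any of the eight windows $\{i\}\times[0,1]$ always changes the translation of another line. Following these arrows produces a cycle. Thus, at {\em every} configuration, \eqref{cyc} fails for some $k\leq 8$ on a set of positive $\sigma^k$-measure.

In the same way, Theorem~\ref{gir} applies to $\phi(\omega,(i,t))=1+f_i(p(\omega))\ind_{[0,1]}(t)$ and to the time change $\tau(\omega,(i,t))=(i,\int_0^t\phi(\omega,(i,s))\,ds)$.

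\medskip\noindent{\em 3. Finitely many orders do not suffice.} Let $n\geq2$, let $B_1,\ldots,B_n$ be disjoint bounded sets of positive measure, and put $B_{n+1}=B_1$. Let $A(\omega)$ be the union of those $B_i$ for which $\omega(B_{i+1})$ is odd. A violation of $(C_k)$ by $\ind_A$ requires an added point in each $B_i$, and one point in each $B_i$ is a violation. Hence $(C_k)$ holds for $k<n$ and fails for $k=n$. By Theorem~\ref{iff}, the exchange inside $A$ does not preserve the Poisson measure. By Proposition~\ref{mom} below, it does preserve all factorial moment measures of order less than $n$.

\section{Moment and exponential identities}\label{ml}

We start with an exact formula for the first factorial moment at which invariance can fail. For $n=2$, its last term is the trace term of the Skorohod isometry.

\begin{prop}\label{mom}
Assume that $\tau(\omega,\cdot)$ sends $\sigma$ to $\mu$ almost surely, and that $\tau$ satisfies $(C_k)$ for all $k<n$. Then for all $\mu$-integrable $h_1,\ldots,h_n:Y\to[0,\infty)$ we have, in $[0,\infty]$,
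\begin{align*}
&E_\sigma\Big[\int_{Y^n}h_1\otimes\cdots\otimes h_n\,d(\tau_*\omega)^{(n)}\Big]\\
&\qquad=\prod_{i=1}^n\mu(h_i)+E_\sigma\Big[\int_{X^n}\prod_{i=1}^n\big(h_i(\tau(\omega^{[n]},x_i))-h_i(\tau(\omega,x_i))\big)\,\sigma^n(d\bx)\Big].
\end{align*}
\end{prop}
\begin{Proof}
We argue by induction on $n$. For $S\subset[n]$ let
$$
J_S=E_\sigma\Big[\int_{X^n}\prod_{i=1}^nh_i(\tau(\omega^S,x_i))\,\sigma^n(d\bx)\Big].
$$
Integrating the variables $x_i$, $i\notin S$, and applying \eqref{mecke}, we see that $J_S$ is $\prod_{i\notin S}\mu(h_i)$ times the factorial moment of $\tau_*\omega$ associated with $(h_i)_{i\in S}$. For $S\neq[n]$, the induction hypothesis and $(C_{|S|})$ give $J_S=\prod_{i=1}^n\mu(h_i)<\infty$. By \eqref{key} and \eqref{iter}, the last expectation in the statement is therefore well defined, and it equals $\sum_S(-1)^{n-|S|}J_S=J_{[n]}-\prod_{i=1}^n\mu(h_i)$.
\end{Proof}

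The next expansion is a version of \cite[Proposition~4.2]{prigir}. We include its short proof.

\begin{lemma}\label{series}
For every bounded process $u$ with bounded support,
\begin{equation}\label{ser}
E_\sigma[\cE(u)]=1+\sum_{n\geq1}\frac1{n!}\,E_\sigma\Big[\int_{X^n}D_{x_1}\cdots D_{x_n}\prod_{i=1}^nu(\omega,x_i)\,\sigma^n(d\bx)\Big].
\end{equation}
\end{lemma}
\begin{Proof}
Expanding the product and the exponential, and then using \eqref{mecke}, we get
\begin{align*}
E_\sigma[\cE(u)]&=\sum_{k,l\geq0}\frac{(-1)^l}{k!\,l!}\,E_\sigma\Big[\Big(\int_Xu\,d\sigma\Big)^l\int_{X^k}\prod_{i=1}^ku(\omega,x_i)\,\omega^{(k)}(d\bx)\Big]\\
&=\sum_{k,l\geq0}\frac{(-1)^l}{k!\,l!}\,E_\sigma\Big[\int_{X^{k+l}}\prod_{i=1}^{k+l}u(\omega^{[k]},x_i)\,\sigma^{k+l}(d\bx)\Big].
\end{align*}
If $u$ vanishes outside $X_r$, the same series with absolute values is at most $\exp(2\|u\|_\infty\sigma(X_r))$, which justifies the exchanges. Group the terms with $k+l=n$. By symmetry, $\omega^{[k]}$ can be replaced by $\omega^S$ for any of the $\binom nk$ subsets $S\subset[n]$ of size $k$, and \eqref{iter} gives \eqref{ser}.
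\end{Proof}

\begin{Proof}[Proof of Proposition~\ref{expo}]
(i) By Lemma~\ref{lkey} and $(C_n)$, every term of the series in \eqref{ser} vanishes.

(ii) Let
$$
F_n(\omega,\bx)=D_{x_1}\cdots D_{x_n}\prod_{i=1}^nv(\omega,x_i),
$$
which is bounded and symmetric in $\bx$. Fix $g$ and put $\rho=e^{-g}\sigma$. By \eqref{lap}, the density of $\pi_\rho$ with respect to $\pi_\sigma$ is $\cE(e^{-g}-1)$, a constant multiple of $e^{-\omega(g)}$. If $1+u=e^{-g}(1+bv)$, then $\cE(u)$ is the product of this density and of the exponential of $bv$ formed with $\rho$ in place of $\sigma$. Replacing $b$ by $zb$ and applying Lemma~\ref{series} under $\pi_\rho$, the hypothesis becomes
$$
\sum_{n\geq1}\frac{z^n}{n!}\int_{X^n}b(x_1)\cdots b(x_n)\,E_\rho[F_n(\omega,\bx)]\,\rho^n(d\bx)=0,\qquad z\in[-1,1].
$$
Hence each coefficient vanishes. By homogeneity and polarization, and after absorbing the factors $e^{-g(x_i)}$ into the test functions, we obtain
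$$
E_\sigma\Big[\int_{X^n}e^{-\omega(g)}\,b_1(x_1)\cdots b_n(x_n)\,F_n(\omega,\bx)\,\sigma^n(d\bx)\Big]=0
$$
for all bounded $g\geq0$, $b_1,\ldots,b_n$ with bounded support. On $\Omega^X\times X_r^n$, the functions $e^{-\omega(g)}b_1(x_1)\cdots b_n(x_n)$ form a multiplicative class that contains $1$ and generates the $\sigma$-algebra. The monotone class theorem gives $F_n=0$ almost everywhere, for every $n\geq1$.

Now assume that $v$ satisfies $(C_k)$ for all $k<n$. Lemma~\ref{lkey} shows that almost everywhere
$$
\prod_{i=1}^n\big(v(\omega^{[n]},x_i)-v(\omega,x_i)\big)=F_n(\omega,\bx)=0,
$$
which is $(C_n)$. We conclude by induction.
\end{Proof}

\section{Unbounded stochastic exponentials}\label{se}

In this section we prove Theorem~\ref{gir}. Localization by stopping times is not available. Instead we use that every bounded function of $(x,\phi(\omega,x))$ with bounded support satisfies the hypotheses of Proposition~\ref{expo}(i). In particular $E_\sigma[L_r]=1$. Note also that $G_r(\omega)\uparrow X$.

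\begin{Proof}[Proof of Theorem~\ref{gir}(i)]
Let $P=\{x:|\phi-1|\leq1/2\}$ and $Q=X\setminus P$, and write
$$
L_r=e^{\Lambda_r}\,\cE\big((\phi-1)\ind_{G_r\cap Q}\big),\qquad \Lambda_r=\log\cE\big((\phi-1)\ind_{G_r\cap P}\big).
$$
On $Q$, the function $1+|\phi-1|$ is bounded by a constant multiple of $(\sqrt\phi-1)^2$. Hence $\sigma(Q)$ and $\int_Q|\phi-1|\,d\sigma$ are almost surely finite. Proposition~\ref{expo}(i) with $u=\ind_{X_r\cap Q}$ and Fatou's lemma give $E_\sigma[2^{\omega(Q)}e^{-\sigma(Q)}]\leq1$, so $\omega(Q)$ is almost surely finite as well. The second factor of $L_r$ therefore converges almost surely.

For the first factor, let $s>r$ and $W=P\cap(G_s\setminus G_r)$. For $q\in\real$, the variable
$$
\cE\big((\phi^q-1)\ind_W\big)=\exp\Big(q(\Lambda_s-\Lambda_r)-\int_W\big(\phi^q-1-q(\phi-1)\big)\,d\sigma\Big)
$$
has expectation $1$. The integral over $W$ is at most $c_{|q|}R_r$ for some constant $c_{|q|}$, where
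$$
R_r=\int_{X\setminus G_r}(\sqrt\phi-1)^2\,d\sigma\longrightarrow0\quad\mbox{almost surely.}
$$
Applying Markov's inequality for $q>0$ and for $-q$, we get
$$
\pi_\sigma\big(|\Lambda_s-\Lambda_r|>\delta\big)\leq2e^{1-q\delta}+\pi_\sigma(c_qR_r>1),\qquad\delta>0 .
$$
Letting $r$ and then $q$ go to infinity shows that $(\Lambda_r)$ is Cauchy in probability. Thus $L_r$ converges in probability, and $E_\sigma[L]\leq1$ by Fatou's lemma.

Finally, Proposition~\ref{expo}(i) with $u=|\phi-1|\ind_{G_r}$ and Fatou's lemma show that $\prod_{x\in\omega}(1+|\phi-1|)$ is almost surely finite on the event $\int_X|\phi-1|\,d\sigma<\infty$. There the product $\prod_{x\in\omega}\phi$ converges absolutely, which gives the formula for $L$.
\end{Proof}

\begin{Proof}[Proof of Theorem~\ref{gir}(ii)]
We adapt the classical proof of Novikov's criterion by H\"older's inequality, cf. \cite[Chapter~VIII]{ry}. Let $H=\int_X(\phi\log\phi-\phi+1)\,d\sigma$, whose integrand is nonnegative, and let $0<t<1$. The convexity of $t\mapsto\phi^t$ gives $\phi^t\geq\phi-(1-t)\phi\log\phi$, that is,
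$$
1-\phi^t+t(\phi-1)\leq(1-t)(\phi\log\phi-\phi+1).
$$
It follows that
$$
\cE\big((\phi^t-1)\ind_{G_r}\big)=L_r^t\exp\Big(\int_{G_r}\big(1-\phi^t+t(\phi-1)\big)\,d\sigma\Big)\leq L_r^t\,e^{(1-t)H},
$$
and the left side has expectation $1$. For every event $\Gamma$, H\"older's inequality and $E_\sigma[L_r]=1$ give
$$
E_\sigma\big[\ind_\Gamma L_r^te^{(1-t)H}\big]\leq E_\sigma\big[\ind_\Gamma e^H\big]^{1-t}.
$$
By \eqref{nov}, the sequence $(L_r^te^{(1-t)H})_r$ is thus uniformly integrable. Letting $r\to\infty$,
$$
1\leq E_\sigma\big[L^te^{(1-t)H}\big]\leq E_\sigma[L]^t\,E_\sigma\big[e^H\big]^{1-t}.
$$
As $t\uparrow1$ we obtain $E_\sigma[L]\geq1$.
\end{Proof}

\begin{Proof}[Proof of Theorem~\ref{gir}(iii)]
Necessity follows by comparing total masses. Assume that $E_\sigma[L]=1$, so that $L_r\to L$ in $L^1$ by Scheff\'e's lemma. Let $f\geq0$ vanish outside a set of finite $\mu$-measure, and put $c=\int_Y(1-e^{-f})\,d\mu$. The process $u=(\phi e^{-f\circ\tau}-1)\ind_{G_r}$ is a bounded function of $(x,\tau,\phi)$ with bounded support, and $\cE(u)=L_rV_r$ with
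$$
V_r=\exp\Big(-\int_{G_r}f\circ\tau\,d\omega+\int_{G_r}(1-e^{-f\circ\tau})\,\phi\,d\sigma\Big).
$$
Hence $E_\sigma[L_rV_r]=1$. Almost surely, $0\leq V_r\leq e^c$ and $V_r\to e^{c-\tau_*\omega(f)}$. In the limit we find $E_\sigma[L\,e^{-\tau_*\omega(f)}]=e^{-c}$, and we conclude by \eqref{lap}.
\end{Proof}

\section{Appendix}\label{app}

Let $f_1,\ldots,f_n$ be maps from the subsets of $[n]$ to a set $Z$. We say that two distinct subsets $S,T$ are {\em matched} if $f_i(S)=f_i(T)$ for some $i$ in the symmetric difference $S\triangle T$. For $Z=\{0,1\}$, part (b) of the next lemma is the inductive step in the theorem of Shih and Dong \cite{sd}, and part (c) follows from \cite{bg}. We prove all three parts by one Fourier argument.

\begin{lemma}\label{cube}
Assume that $S$ and $T$ are matched whenever $S\subsetneq T$ and $(S,T)\neq(\emptyset,[n])$.

{\rm (a)} For all $h_1,\ldots,h_n:Z\to\real$ we have
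\begin{equation}\label{prod}
\sum_{S\subset[n]}(-1)^{n-|S|}\prod_{i=1}^nh_i(f_i(S))=\prod_{i=1}^n\big(h_i(f_i([n]))-h_i(f_i(\emptyset))\big).
\end{equation}

{\rm (b)} If there is $j$ such that $f_i(\{j\})=f_i(\emptyset)$ for all $i\in[n]$, then $\emptyset$ and $[n]$ are matched.

{\rm (c)} If $\emptyset$ and $[n]$ are matched, then any two distinct subsets of $[n]$ are matched.
\end{lemma}
\begin{Proof}
We argue by induction on $n\geq1$. We may assume that $Z$ is finite. Both sides of \eqref{prod} are multilinear in $(h_1,\ldots,h_n)$, and the functions with values $\pm1$ span $\real^Z$. It therefore suffices to consider such functions $h_i$. Define $s(S)\in\{-1,1\}^n$ by
$$
s_i(S)=\begin{cases}h_i(f_i(S)),&i\in S,\\-h_i(f_i(S)),&i\notin S.\end{cases}
$$
If $S$ and $T$ are matched, then $s(S)\neq s(T)$. The left and right sides of \eqref{prod} are respectively
$$
2^nc:=\sum_{S\subset[n]}\prod_{i=1}^ns_i(S)\qquad\mbox{and}\qquad\prod_{i=1}^n\big(s_i([n])+s_i(\emptyset)\big).
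$$

Let $I$ be a nonempty proper subset of $[n]$, and let $R\subset[n]\setminus I$. For the maps $J\mapsto f_i(R\cup J)$, $i\in I$, defined on the subsets of $I$, all pairs $J\subsetneq J'$ are matched, including $(\emptyset,I)$. The induction hypothesis has two consequences, both vacuous when $n=1$.

First, by (c) with $I=S\triangle T$ and $R=S\cap T$, any two distinct subsets $S,T$ of $[n]$ that are not complementary are matched. Second, by (a) and summation over $R$,
$$
\sum_{S\subset[n]}\prod_{i\in I}s_i(S)=0,\qquad\emptyset\neq I\subsetneq[n].
$$
Consequently, the number of sets $S$ with $s(S)=z$ is
$$
\sum_{S\subset[n]}\prod_{i=1}^n\frac{1+z_is_i(S)}2=1+c\,z_1\cdots z_n,\qquad z\in\{-1,1\}^n .
$$
Since $1+c$ and $1-c$ are nonnegative integers, we have $c\in\{-1,0,1\}$.

If $c=0$, then $s$ is a bijection. Thus $s([n])\neq s(\emptyset)$, and both sides of \eqref{prod} vanish. If $c=\pm1$, then $\prod_is_i(S)=c$ for every $S$, and each value of $s$ is taken exactly twice. Two distinct sets with the same value are not matched, so they are complementary. Hence $s([n])=s(\emptyset)$, and the right side of \eqref{prod} equals $2^nc$. This proves (a).

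For (b), suppose that $\emptyset$ and $[n]$ are not matched. We can then choose $h_i$ with $h_i(f_i([n]))=1$ and $h_i(f_i(\emptyset))=-1$ for all $i$. By (a) we have $c=1$, so $\prod_is_i$ is constant. But $s(\{j\})$ and $s(\emptyset)$ differ in the coordinate $j$ only, which is a contradiction.

For (c), it remains to consider a complementary pair $S,T$. If it is not matched, we can choose $h_i$ with $h_i(f_i(S))=-h_i(f_i(T))$ for all $i$, and then $s(S)=s(T)$. But since $\emptyset$ and $[n]$ are matched, (a) gives $c=0$, so $s$ is a bijection. This is again a contradiction.
\end{Proof}

\footnotesize
\begin{thebibliography}{99}

\bibitem{bichteler} K.~Bichteler. {\em Stochastic Integration with Jumps}. Cambridge University Press, 2002.

\bibitem{bg} V.~Bosshard and B.~G\"artner. Pseudo unique sink orientations. arXiv:1704.08481, 2017.

\bibitem{bp} J.-C. Breton and N.~Privault. Factorial moments of point processes. {\em Stochastic Process. Appl.}, 124:3412--3428, 2014.

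\bibitem{df} L.~Decreusefond and I.~Flint. Moment formulae for general point processes. {\em J. Funct. Anal.}, 267:452--476, 2014.

\bibitem{dourdent} H.~Dourdent, A.~Leitherer, E.-C. Boghiu, K.~Simonov, R.~Kunjwal and A.~Ac\'in. What makes a causal loop consistent? arXiv:2609.39735, 2026.

\bibitem{gz} N.~Gladkov and A.~Zimin. Bond percolation does not simulate site percolation. Preprint, 2024.

\bibitem{lpy} G.~Last, G.~Peccati and D.~Yogeshwaran. Phase transitions and noise sensitivity on the Poisson space via stopping sets and decision trees. arXiv:2101.07180, 2021.

\bibitem{lp} G.~Last and M.~Penrose. {\em Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{lm} D.~L\'epingle and J.~M\'emin. Sur l'int\'egrabilit\'e uniforme des martingales exponentielles. {\em Z. Wahrsch. Verw. Gebiete}, 42:175--203, 1978.

\bibitem{mackey} J.~Mackey. A cube tiling of dimension eight with no facesharing. {\em Discrete Comput. Geom.}, 28:275--279, 2002.

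\bibitem{prinv} N.~Privault. Invariance of Poisson measures under random transformations. {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 48:947--972, 2012. arXiv:1004.2588.

\bibitem{prigir} N.~Privault. Girsanov identities for Poisson measures under quasi-nilpotent transformations. {\em Ann. Probab.}, 40:1009--1040, 2012.

\bibitem{prilap} N.~Privault. Laplace transform identities for the volume of stopping sets based on Poisson point processes. {\em Adv. in Appl. Probab.}, 47:919--933, 2015.

\bibitem{primix} N.~Privault. Mixing of Poisson random measures under interacting transformations. arXiv:1301.0672, 2013.

\bibitem{ry} D.~Revuz and M.~Yor. {\em Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.

\bibitem{richard} A.~Richard. Fixed point theorems for Boolean networks expressed in terms of forbidden subnetworks. arXiv:1302.6346, 2013.

\bibitem{sd} M.-H. Shih and J.-L. Dong. A combinatorial analogue of the Jacobian problem in automata networks. {\em Adv. in Appl. Math.}, 34:30--46, 2005.

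\bibitem{sw} T.~Szab\'o and E.~Welzl. Unique sink orientations of cubes. In {\em Proc. 42nd IEEE Symposium on Foundations of Computer Science}, 547--555, 2001.

\bibitem{uz} A.~S. \"Ust\"unel and M.~Zakai. Random rotations of the Wiener path. {\em Probab. Theory Related Fields}, 103:409--429, 1995.

\end{thebibliography}

\end{document}
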